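\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{titlesec,hyperref}
\titleformat{\section}{\scshape\large\centering}{\thesection}{0.5em}{}
\titleformat{\subsection}{\scshape\centering}{\thesubsection}{0.4em}{}
\newcommand{\R}{\mathbb R}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Examples of CD Spaces Containing\\ Carnot Groups and Laakso Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

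\begin{document}
\maketitle

\begin{abstract}
In \cite{Mag22} Magnabosco combined the flat faces of the $\ell^\infty$ ball with a strongly convex weight, obtaining a CD space of non-constant dimension. Here I use that mechanism to solve the bi-Lipschitz embedding problem for CD spaces. I prove that all Carnot groups, all compact sub-Riemannian manifolds of constant rank and all doubling spaces of finite Lipschitz dimension are bi-Lipschitz equivalent to subsets of $\CD(0,N)$ spaces, with $N$ finite. It follows that there is a compact $\CD(N-1,N)$ space which embeds neither in a Banach space with the Radon--Nikod\'ym property, nor in $L^1$, nor in a finite dimensional RCD space.
\end{abstract}

The $\CD(K,N)$ condition of Lott, Villani \cite{LV} and Sturm \cite{Sturm} makes a metric measure space locally doubling. It is natural to ask what else it says about its bi-Lipschitz geometry. For Riemannian manifolds, Eriksson-Bique \cite[Conjecture 1.11]{EB} and Zolotov \cite[Question 13]{Zol} ask whether a lower Ricci bound yields bi-Lipschitz embeddings in Euclidean spaces. This article treats the counterpart of their question for CD spaces, with a much wider class of targets: \emph{does every compact $\CD(K,N)$ space embed in some Banach space with the Radon--Nikod\'ym property?} By the differentiation theorem of Cheeger and Kleiner \cite{CK09}, such an embedding would make almost all tangents bi-Lipschitz to Euclidean spaces. The standard doubling spaces without such an embedding are the non-abelian Carnot groups and the Laakso spaces \cite{Laakso}. Juillet \cite{Jui} proved that the Heisenberg group is not a CD space, and Magnabosco and Rossi \cite{MR} have recently extended this to all non-abelian sub-Finsler Carnot groups. These results say nothing about subsets of CD spaces.

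I show that the answer is negative, because all these spaces do occur as subsets. The main result (Theorem \ref{thm:main}) embeds in a $\CD(0,N)$ space every doubling space $Z$ with a \emph{regular chart}. This is a Lipschitz map $\Phi:Z\to\R^n$, usually far from injective, such that $Z$ has at every scale bump functions of class $C^{1,1}$ relative to $\Phi$.

The key idea is taken from \cite{Mag22}, which builds on \cite{KR,Raj} and was extended to finite $N$ in \cite{Mag23}. When a geodesic points into a flat face of the unit ball, it can be bent sideways at no cost in length. A strongly convex weight in the sideways direction then pays for the errors in the entropy inequality. In \cite{Mag22} this lets a thin strip collapse onto a segment. Here the sideways direction is the height $r$ of a half-space, and $Z$ is placed at the bottom. The geometry at height $r$ imitates $Z$ at scale $r$, which creates curvature of order $r^{-2}$. Faces that become flat as $r\to0$ bend all geodesics towards the interior, and the weight $r^\kappa$ absorbs that curvature. As in \cite{Mag22}, I prove the CD condition for approximating spaces and conclude by stability.

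The weight $r^\kappa$ on a half-space with a degenerate boundary comes from Pan and Wei \cite{PW} and Dai, Honda, Pan and Wei \cite{DHPW}. Their boundaries are snowflakes, while the flat faces allow $Z$ to contain rectifiable curves. The closest embedding result I know is due to Bj\"orn, Bj\"orn and Shanmugalingam \cite{BBS}. It realizes compact doubling spaces as boundaries of doubling spaces with a Poincar\'e inequality, with no curvature bound. I also adapt the classical constructions of Assouad \cite{Ass} and Whitney \cite{Whi}.

\medskip
\noindent The construction has these consequences:
\begin{itemize}
\item every Carnot group and every doubling space of finite Lipschitz dimension embeds in a $\CD(0,N)$ space,
\item a compact $\CD(N-1,N)$ space need not embed in any Banach space with the Radon--Nikod\'ym property, nor in $L^1$,
\item it need not embed in any finite dimensional RCD space,
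\item its $m$-point subsets can need distortion of order $\sqrt{\log m}$ in $L^1$, which is the worst possible for a doubling space.
\end{itemize}
I do not know whether the chart can be dispensed with, that is, whether every doubling space embeds in a $\CD(0,N)$ space. The Riemannian questions quoted above are not treated here.

Section \ref{sec:prelim} collects the known results I use and introduces regular charts. Section \ref{sec:def} defines a family of weighted Finsler half-spaces, depending on a connection. Section \ref{sec:alg} contains two algebraic lemmas, from which Section \ref{sec:ric} derives a Ricci bound. In Section \ref{sec:conn} I build the connection from a chart. Section \ref{sec:cd} proves the CD condition and the embedding for finite sets. The last section passes to the limit and derives the statements listed above.

\section{Preliminary Notions}\label{sec:prelim}

A map is $D$-bi-Lipschitz if it changes every distance by a factor in $[1/D,D]$. Embeddings are always meant to be bi-Lipschitz.

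\subsection{CD Spaces and Their Stability}

Metric measure spaces $(X,\di,\m)$ are complete and separable, and $\m$ has full support and is finite on bounded sets. For $1<N<\infty$, the $\CD(0,N)$ condition asks that any two absolutely continuous, compactly supported probabilities be joined by a Wasserstein geodesic along which $-\int\rho^{1-1/N'}\,\mathrm d\m$ is convex for all $N'\ge N$, where $\rho$ is the density. For the stronger condition $\CD(K,N)$ with $K>0$, see \cite{Sturm}. Multiplying $\di$ by $s$ replaces $K$ with $K/s^2$, and multiplying $\m$ by a constant has no effect.

\begin{theorem}[\cite{Sturm}, {\cite[Chapter 29]{Vil}}, \cite{GMS}]\label{thm:stab}
Let $K\ge0$ and $N<\infty$. Every sequence of pointed $\CD(K,N)$ spaces, whose unit balls at the base points have measure one, has a subsequence converging in the pointed measured Gromov--Hausdorff sense to a proper $\CD(K,N)$ space. The limit is compact if $K>0$.
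\end{theorem}

\subsection{Weighted Finsler Manifolds}

Let $(M,F)$ be a smooth reversible Finsler manifold of dimension $\nu$, with a smooth positive measure $\m$. For $N>\nu$, Ohta's weighted Ricci curvature \cite{Ohta} is $\Ric_N=\Ric+S'-S^2/(N-\nu)$. Here $S$ is the $S$-curvature of $\m$, and primes are derivatives along geodesics. In coordinates $q$, write the geodesic equation as $\ddot q=\G(q,\dot q)$ and the measure as $e^{-W}\mathrm dq$. The standard coordinate formulas \cite{Shen} read
\[
S=W'-\tfrac12\tr\partial_{\dot q}\G,\qquad
\Ric=-\tr\partial_q\G+\tfrac12(\tr\partial_{\dot q}\G)'-\tfrac14\tr\big((\partial_{\dot q}\G)^2\big).
\]
The second derivatives of $\G$ cancel in $\Ric+S'$, so that
\begin{equation}\label{eq:ric}
\Ric_N=W''-\tr\partial_q\G-\tfrac14\tr\big((\partial_{\dot q}\G)^2\big)-\frac{S^2}{N-\nu}.
\end{equation}

\begin{theorem}[Ohta \cite{Ohta}]\label{thm:ohta}
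Let $(M,F)$ be complete. Let $\Omega\subset M$ be compact, equal to the closure of its interior, and assume that it contains all minimizing geodesics between its points. If $\Ric_N\ge KF^2$ over $\Omega$, then $\Omega$, with the restricted distance and measure, is a $\CD(K,N)$ space.
\end{theorem}

\noindent This is stated in \cite[Theorem 1.2]{Ohta} for the whole manifold. The proof there bounds the Jacobian of the optimal map along each transport geodesic, and uses the curvature only on that geodesic. It therefore applies to $\Omega$ without change.

I will also use Hamilton's equations in a frame $(E_a)$. Let $F^*$ be the dual norm, and put $p_a=p(E_a)$ for a covector $p$. The unit speed geodesics are the solutions, with $F^*(p)=1$, of
\begin{equation}\label{eq:ham}
\dot\gamma=\sum_a v_aE_a,\qquad v_a=\frac{\partial F^*}{\partial p_a},\qquad \dot p_a=\sum_b v_b\,p([E_b,E_a])-E_aF^*,
\end{equation}
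where $E_aF^*$ is computed with the components $p_b$ fixed.

\subsection{Regular Charts}

Let $(Z,d)$ be a metric space and let $\Phi:Z\to\R^n$ be $1$-Lipschitz. For $f:Z\to\R^k$ and $a:Z\to\R^{k\times n}$, consider the Taylor remainder
\[
R_{f,a}(z,z')=f(z')-f(z)-a(z)\big(\Phi(z')-\Phi(z)\big).
\]

\begin{definition}
A pair $(f,a)$ with $k=1$ is an \emph{$r$-jet} if, for all $z,z'\in Z$,
\[
|f|\le r,\qquad |a|\le1,\qquad |a(z)-a(z')|\le \frac{d(z,z')}r,\qquad |R_{f,a}(z,z')|\le\frac{d(z,z')^2}r .
\]
Given $\Lambda\ge2$, the map $\Phi$ is a \emph{$\Lambda$-regular chart} if for all $z\in Z$ and $r>0$ there is an $r$-jet which vanishes outside $B(z,r)$ and has $f\ge r/\Lambda$ on $B(z,r/\Lambda)$. The space $Z$ is \emph{$(n,\Lambda)$-regular} if it has such a chart and each ball is covered by $\Lambda$ balls of half the radius. It is \emph{regular} if this holds for some $n$ and $\Lambda$.
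\end{definition}

The definition is scale invariant, and subsets of an $(n,\Lambda)$-regular space are $(n,\Lambda^2)$-regular. Every $r$-jet also satisfies $|R_{f,a}|\le3d$.

Following \cite{CK13}, $Z$ has \emph{finite Lipschitz dimension} if there are a Lipschitz map $\Phi:Z\to\R^n$ and $C\geq1$ with this property: whenever $V\subset\R^n$ has diameter at most $\rho$, the $\rho$-components of $\Phi^{-1}(V)$ have diameter at most $C\rho$. The $\rho$-components are the classes of points joined by chains with steps at most $\rho$. Examples with $n=1$ are the Laakso spaces and the inverse limits of graphs in \cite{CK13}, and the standard slit carpet \cite{EBJ}.

\begin{prop}\label{prop:examples}
The following spaces are regular:
\begin{enumerate}
\item Carnot groups with a sub-Riemannian distance,
\item compact connected sub-Riemannian manifolds whose distribution is a smooth bracket generating subbundle,
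\item doubling spaces of finite Lipschitz dimension,
\item finite products of regular spaces.
\end{enumerate}
\end{prop}

\begin{proof}
It is enough to produce jets up to a multiplicative constant.

In case 1, let $\Phi$ be the projection on the first layer and $(X_l)$ an orthonormal basis of that layer. In case 2, let $\Phi$ be a smooth $1$-Lipschitz embedding in $\R^n$. Let $X_l$ be the horizontal field such that $\mathrm d\Phi(X_l)$ is the orthogonal projection of the $l$-th basis vector on the image of the distribution. In both cases $v=\sum_l\mathrm d\Phi^l(v)X_l$ for every horizontal $v$.

There are smooth functions $0\le g\le1$, supported in $B(z,r)$ and equal to $1$ on $B(z,cr)$, with $|X_lg|\le C/r$ and $|X_lX_{l'}g|\le C/r^2$. In case 1 they are translates and dilates of one function. In case 2 only small $r$ matter, the functions are constructed in \cite{NS}, and doubling is proved in \cite{NSW}. Put $f=rg$ and $a=(X_lf)_l$. Then $a$ is $C/r$-Lipschitz, and $(f\circ\gamma)'=a(\gamma)(\Phi\circ\gamma)'$ along horizontal curves. Integration along a geodesic gives $|R_{f,a}|\le Cd^2/r$.

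In case 3, rescale $\Phi$ to be $1$-Lipschitz and put $\rho=r/(2C)$. Let $U\subset B(z,r)$ be the $\rho$-component of $z$ in $\Phi^{-1}(B(\Phi(z),\rho/2))$. Let $g$ be a standard bump function on $\R^n$ with height $\rho$, supported in $B(\Phi(z),\rho/4)$ and constant on $B(\Phi(z),\rho/8)$. Put $(f,a)=(g\circ\Phi,Dg\circ\Phi)$ on $U$, and zero elsewhere. If $d(z',z'')<\rho/4$ and the jet is non-zero at one of these points, then both lie in $U$ and Taylor's formula applies. For more distant points the estimates follow from the bounds on $|f|$ and $|a|$. Finally $f=\rho$ on $B(z,\rho/8)$.

In case 4, take $\Phi=(\Phi_1,\Phi_2)$ and $f=f_1f_2/r$, with $a$ given by the Leibniz rule. The remainder is $(\Delta f_1\Delta f_2+f_1R_2+f_2R_1)/r$, where $\Delta f_i$ and $R_i$ are the increments and remainders of the factors, and $|\Delta f_i|\le4d$.
\end{proof}

\section{Definition of the Metric Measure Spaces}\label{sec:def}

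Fix $n,k\ge1$. Let $M=(0,\infty)\times\R^n\times\R^k$, with coordinates $(r,x,y)$ and dimension $\nu=1+n+k$. Given a smooth $A:M\to\R^{k\times n}$ and a point $P=(r_0,x_0,y_0)$, put
\[
\Theta_P(\rho,\xi,\eta)=\big(r_0\rho,\ x_0+r_0\xi,\ y_0+r_0A(P)\xi+r_0^{3/2}\eta\big),\qquad
\hat A_P=r_0^{-1/2}\big(A\circ\Theta_P-A(P)\big).
\]

\begin{definition}
The map $A$ is a \emph{$\delta$-connection} if it is bounded, it vanishes for $r\ge1$, and for every $P$ the first and second derivatives of $\hat A_P$ at $(1,0,0)$ have norm at most $\delta$.
\end{definition}

\begin{definition}
Let $A$ be a $\delta$-connection with $\delta\le1$, and let $\kappa>0$. For a covector with coordinates $(p_0,p_x,p_y)$ put
\[
h=|p_x+A^Tp_y|^2,\qquad \tau=\big(p_0^2+r^2h+r|p_y|^2\big)^{1/2},\qquad F^*=\tau+\sqrt{\tau^2+h}.
\]
Let $F$ be the Finsler metric dual to $F^*$, and let $\m=r^\kappa\,\mathrm dr\,\mathrm dx\,\mathrm dy$.
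\end{definition}

The computations will be done in the frame
\[
E_0=\partial_r,\qquad E_i=\lambda\Big(\partial_{x_i}+\sum_\alpha A^\alpha_i\partial_{y_\alpha}\Big),\qquad E_\alpha=r^{1/2}\partial_{y_\alpha},\qquad\text{where }\lambda=\sqrt{1+r^2}.
\]
The indices $i,j$ are horizontal, $\alpha,\beta$ are vertical, and $a,b$ are arbitrary. Write $p=(p_0,p_H,p_V)$ for the frame components of a covector, and $|p|$ for their Euclidean norm. With $\sigma=r/\lambda\in(0,1)$,
\begin{equation}\label{eq:norm}
F^*=|p|+\tau,\qquad \tau^2=p_0^2+\sigma^2|p_H|^2+|p_V|^2,\qquad h=|p|^2-\tau^2=\lambda^{-2}|p_H|^2 .
\end{equation}
So the unit ball of $F$ is the Minkowski sum of a round ball and an ellipsoid with horizontal semi-axes $\sigma$. As $r\to0$ the ellipsoid becomes a disc, and flat faces appear around the horizontal directions.

Until the end of Section \ref{sec:ric}, $C$ denotes constants depending only on $n$ and $k$. One has $r\lambda'/\lambda=\sigma^2$ and $r\sigma'/\sigma=1-\sigma^2$, and the non-zero brackets are
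\begin{equation}\label{eq:brackets}
\begin{gathered}
r[E_0,E_i]=\sigma^2E_i+\sum_\alpha c_{0i}^\alpha E_\alpha,\qquad r[E_0,E_\alpha]=\tfrac12E_\alpha,\\
r[E_j,E_i]=\sum_\alpha c_{ji}^\alpha E_\alpha,\qquad r[E_\beta,E_i]=\sum_\alpha c_{\beta i}^\alpha E_\alpha .
\end{gathered}
\end{equation}
Here $c_{0i}^\alpha=\lambda r^{1/2}E_0A_i^\alpha$, $c_{\beta i}^\alpha=\lambda r^{1/2}E_\beta A_i^\alpha$ and $c_{ji}^\alpha=\lambda r^{1/2}(E_jA_i^\alpha-E_iA_j^\alpha)$. Extend $c_{ab}^\alpha$ by antisymmetry, and by zero to the remaining indices. The definition of $\delta$-connection gives $|c_{ab}^\alpha|\le C\delta$.

\section{Preliminary Algebraic Lemmas}\label{sec:alg}

The two lemmas of this section control the geodesic equation uniformly as the faces flatten. Let $\Sigma$ be the diagonal matrix with $\tau^2=\langle\Sigma p,p\rangle$, and put
\[
u=\frac p{|p|},\qquad w=\frac{\Sigma p}\tau .
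\]
Then $|u|=1$, $|w|\le1$ and $\langle u,w\rangle=\tau/|p|$. The Legendre transform of $p$ is $v=F^*(p)(u+w)$, and $F(v)=F^*(p)$. Since $|p|\le F^*\le2|p|$, one has $|v|/2\le F(v)\le|v|$.

\begin{lemma}\label{lem:legendre}
The norm $F$ is smooth and strongly convex. As functions of $(\log\sigma,v)$, the quantities $F$, $u$ and $w$ have first derivatives bounded by an absolute constant at all points where $F(v)=1$.
\end{lemma}

\begin{proof}
Since $\tau$ is convex and $F^*\ge|p|$,
\[
\partial_pv=D^2\big(\tfrac12F^{*2}\big)\ge(u+w)\otimes(u+w)+I-u\otimes u .
\]
Write a vector as $e=su+e'$ with $e'\perp u$, and put $\ell=\langle u+w,e\rangle$. From $\langle u+w,u\rangle\ge1$ it follows that $|s|\le|\ell|+|e'|$. Hence $|e|^2\le3(\ell^2+|e'|^2)$, and $\partial_pv\ge I/3$. This proves the first assertion.

With $p$ fixed, $|\sigma\partial_\sigma\tau|\le\tau$ and $|\sigma\partial_\sigma w|\le3$. So $\sigma\partial_\sigma v$ is bounded where $F^*=1$, and there $1/2\le|p|\le1$. By the inverse function theorem, $p$ has bounded derivatives as a function of $(\log\sigma,v)$. The same then holds for $u=p/|p|$, for $F=F^*(p)$, and for $w=v/F-u$.
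\end{proof}

\begin{lemma}\label{lem:spray}
There is a polynomial map $\mathcal P$, depending only on $n$ and $k$, such that along every non-constant geodesic
\[
r\dot v=F(v)^2\,\mathcal P(\sigma^2,c,u,w),\qquad c=(c_{ab}^\alpha).
\]
\end{lemma}

\begin{proof}
By homogeneity assume $F(v)=1$, so that $v=u+w$. From \eqref{eq:ham} and \eqref{eq:brackets},
\begin{equation}\label{eq:pdot}
\begin{aligned}
r\dot p_0&=-\sigma^2\langle v_H,p_H\rangle-\tfrac12\langle v_V,p_V\rangle-(1-\sigma^2)\frac{\sigma^2|p_H|^2}\tau+\sum_{b,\alpha}c_{b0}^\alpha v_bp_\alpha,\\
r\dot p_i&=\sigma^2v_0p_i+\sum_{b,\alpha}c_{bi}^\alpha v_bp_\alpha,\qquad\qquad
r\dot p_\beta=\tfrac12v_0p_\beta+\sum_{b,\alpha}c_{b\beta}^\alpha v_bp_\alpha .
\end{aligned}
\end{equation}
Now $\sigma^2p_H=\tau w_H$, $p_V=\tau w_V$ and $\sigma^2|p_H|^2=\tau^2(1-w_0^2-|w_V|^2)$. Therefore $r\dot p=\tau\mathcal Q$, where $\mathcal Q$ is a polynomial in $(\sigma^2,c,u,w)$. Differentiating $u$, $\tau$ and $w$ gives
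\begin{align*}
r\dot u&=\langle u,w\rangle\big(\mathcal Q-\langle\mathcal Q,u\rangle u\big),\\
r\dot\tau/\tau&=\langle w,\mathcal Q\rangle+(1-\sigma^2)v_0(1-w_0^2-|w_V|^2),\\
r\dot w&=\Sigma\mathcal Q+2(1-\sigma^2)v_0\,(0,w_H,0)-(r\dot\tau/\tau)\,w .
\end{align*}
All the right hand sides are polynomials, hence so is $r\dot v=r\dot u+r\dot w$.
\end{proof}

\section{How to Prove the Curvature Bound}\label{sec:ric}

By \eqref{eq:ric}, it is enough that the convexity of the weight dominates the first derivatives of the geodesic equation. The next lemma provides this convexity, also along horizontal geodesics. This is where the flat faces are used.

\begin{lemma}\label{lem:convex}
There is $\delta_0=\delta_0(n,k)\in(0,1]$ such that, if $\delta\le\delta_0$, every unit speed geodesic satisfies
\[
|\dot r|\le2\qquad\text{and}\qquad(-\log r)''\ge\frac1{4r^2}.
\]
Moreover $\partial_rF^*>0$, in the coordinates $(r,x,y,p_0,p_x,p_y)$, at all non-zero covectors with $p_0=0$.
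\end{lemma}

\begin{proof}
Put $\mu=1/\tau+1/|p|$. Since $|p|+\tau=1$, \eqref{eq:norm} gives $|p|-\tau=h$, and so
\begin{equation}\label{eq:mu}
\mu=\frac4{1-h^2},\qquad 1\le\mu\tau\le2,\qquad \dot r=\mu p_0,\qquad |\dot r|\le 2.
\end{equation}
Insert $v_H=(1/|p|+\sigma^2/\tau)p_H$ and $v_V=\mu p_V$ in \eqref{eq:pdot}. As $|p_V|\le\tau$,
\begin{equation}\label{eq:p0}
r\dot p_0\le-\mu\big(\sigma^2|p_H|^2+\tfrac12|p_V|^2\big)+C\delta\tau\le-\tfrac12\mu(\tau^2-p_0^2)+C\delta\tau .
\end{equation}
In the derivative of $h=\lambda^{-2}|p_H|^2$, the two terms containing $\sigma^2v_0$ cancel. What remains is
\[
|r\dot h|=2\lambda^{-2}\Big|\sum_{b,i,\alpha}c_{bi}^\alpha v_bp_ip_\alpha\Big|\le C\delta\tau .
\]
By \eqref{eq:mu}, $\dot\mu=\frac12\mu^2h\dot h$, and hence
\[
r\ddot r=\mu r\dot p_0+\tfrac12\dot r\mu h\,r\dot h\le-\tfrac12(\mu^2\tau^2-\dot r^2)+C\delta .
\]
Thus $r^2(-\log r)''=\dot r^2-r\ddot r\ge\frac12-C\delta$, which is at least $\frac14$ for small $\delta$. Finally $\partial_rF^*=-\dot p_0$. When $p_0=0$, \eqref{eq:p0} shows that this is at least $\tau(\frac12-C\delta)/r>0$.
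\end{proof}

\begin{prop}\label{prop:ricci}
There are $\kappa$ and $N$, depending only on $n$ and $k$, such that $\Ric_N\ge F^2/r^2$ on $M$ for every $\delta_0$-connection.
\end{prop}

\begin{proof}
Fix $P=(r_0,x_0,y_0)$, and let $\lambda_0,\sigma_0$ be the values of $\lambda,\sigma$ at $r_0$. Use the affine coordinates $q=(\rho,\xi,\eta)\mapsto\Theta_P(\rho,\lambda_0\xi,\eta)$ and the rescaled metric $F/r_0$. The frame $(r_0E_a)$ becomes
\[
\partial_\rho,\qquad
(1-\sigma_0^2+\sigma_0^2\rho^2)^{1/2}\Big(\partial_{\xi_i}+\lambda_0\sum_\alpha(\hat A_P)_i^\alpha(\rho,\lambda_0\xi,\eta)\,\partial_{\eta_\alpha}\Big),\qquad
\rho^{1/2}\partial_{\eta_\alpha}.
\]
Let $\mathsf E(q)$ be the matrix of this frame. Either $\lambda_0\le\sqrt2$, or $A$ vanishes near $P$. So at $q_0=(1,0,0)$ the matrix $\mathsf E$ is the identity, and its first two derivatives are bounded by $C$. It follows that $c$ and its first derivatives are bounded by $C$ at $q_0$. Also $|\partial_\rho\log\sigma|\le1$ there.

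By Lemma \ref{lem:spray}, the geodesic equation is
\[
\ddot q=\G(q,\dot q)=\big(D\mathsf E[\dot q]\big)v+\rho^{-1}F(v)^2\,\mathsf E\,\mathcal P(\sigma^2,c,u,w),\qquad v=\mathsf E^{-1}\dot q .
\]
Lemma \ref{lem:legendre} now shows that $|\partial_q\G|+|\partial_{\dot q}\G|\le C$ at $q_0$, for all unit vectors $\dot q$.

In these coordinates $W=-\kappa\log\rho$, up to a constant. By Lemma \ref{lem:convex}, $|W'|\le2\kappa$ and $W''\ge\kappa/4$ at $q_0$. Formula \eqref{eq:ric} then gives, for $F$-unit vectors at $P$,
\[
r_0^2\Ric_N\ge\frac\kappa4-C-\frac{(2\kappa+C)^2}{N-\nu}.
\]
Choose $\kappa=4(C+2)$ and $N=\nu+(2\kappa+C)^2$.
\end{proof}

\section{Definition of the Connection}\label{sec:conn}

In this section $Z$ is a finite $(n,\Lambda)$-regular space of diameter at most $1$, with chart $\Phi$. Constants depend only on $n$ and $\Lambda$. Fix $z_0\in Z$ and translate $\Phi$ so that $\Phi(z_0)=0$. The first step is Assouad's construction, applied to jets.

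\begin{lemma}\label{lem:assouad}
There are constants $k$ and $C_0\ge1$, and maps $Y:Z\to\R^k$ and $a:Z\to\R^{k\times n}$ vanishing at $z_0$, with the following properties. For all $z,z'\in Z$, writing $d=d(z,z')$ and $R=R_{Y,a}(z,z')$,
\begin{gather}
|a(z)-a(z')|\le C_0d^{1/2},\qquad |R|\le C_0d^{3/2},\label{eq:upper}\\
d^{3/2}\le C_0\big(|R|+d^{1/2}|\Phi(z')-\Phi(z)|\big).\label{eq:lower}
\end{gather}
\end{lemma}

\begin{proof}
For $j\ge1$ put $s_j=2^{-j}$, and take a maximal $s_j/\Lambda$-separated subset of $Z$. By doubling, it can be coloured with $m=m(\Lambda)$ colours so that points of the same colour are more than $6s_j$ apart. For each colour, add up the $s_j$-jets centred at the points of that colour. This gives an $\R^m$-valued pair $(f_j,a_j)$, whose remainder $R_j$ satisfies
\[
|f_j|\le Cs_j,\quad |a_j|\le C,\quad |a_j(z)-a_j(z')|\le C\min\{d/s_j,1\},\quad |R_j|\le C\min\{d^2/s_j,d\}.
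\]
Let $J$ be a large integer, let $(e_l)$ be the basis of $\R^J$ indexed modulo $J$, and put $k=mJ$ and
\[
Y=\sum_{j\ge1}s_j^{1/2}f_j\otimes e_j,\qquad a=\sum_{j\ge1}s_j^{1/2}a_j\otimes e_j .
\]
Splitting the series at $s_j\approx d$ gives \eqref{eq:upper}.

For \eqref{eq:lower}, choose $j$ with $2s_j\le d<4s_j$. Some point of the $j$-th net is at distance less than $s_j/\Lambda$ from $z$. The component of $f_j$ with its colour is at least $s_j/\Lambda$ at $z$, and vanishes at $z'$. Hence
\[
s_j^{1/2}|R_j|\ge\frac{d^{3/2}}{8\Lambda}-d^{1/2}|\Phi(z')-\Phi(z)| .
\]
The other indices congruent to $j$ modulo $J$ contribute at most $C2^{-J/2}d^{3/2}$ to the $e_j$-block of $R$, with $C$ independent of $J$. This proves \eqref{eq:lower} for large $J$. Finally, replace $(Y,a)$ by $(Y-Y(z_0)-a(z_0)\Phi,\ a-a(z_0))$, which does not change $R$.
\end{proof}

The second step is a Whitney extension of $a$, using boxes that are tilted along $a$ itself.

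\begin{lemma}\label{lem:whitney}
There is a $C$-connection $A_0$ that vanishes unless $|x|,|y|\le4C_0$, and satisfies
\begin{equation}\label{eq:interp}
|A_0(r,\Phi(z),Y(z))-a(z)|\le Cr^{1/2}\qquad\text{for all }z\in Z,\ 0<r\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=1/(16C_0)$ and $r_j=\theta^j$. Let $Z_0=\{z_0\}$, and for $j\ge1$ let $Z_j$ be a maximal $r_j$-separated subset of $Z$. For $z\in Z_j$ define the affine maps
\[
\pi_z(x,y)=y-Y(z)-a(z)(x-\Phi(z)),\qquad
T_{z,j}(x,y)=\Big(\frac{x-\Phi(z)}{r_j},\frac{\pi_z(x,y)}{r_j^{3/2}}\Big).
\]
Let $Q_{z,j}$ be the box where both components of $T_{z,j}$ have norm at most $4C_0$. Define $Q'_{z,j}$ in the same way with $2C_0$. I will use the identity
\begin{equation}\label{eq:pi}
\pi_{z'}-\pi_z=R_{Y,a}(z',z)+(a(z)-a(z'))(x-\Phi(z)).
\end{equation}
The boxes have three properties.

(a) If $z\in Z_j$, $\bar z\in Z$ and $d(z,\bar z)\le r_j$, then $(\Phi(\bar z),Y(\bar z))\in Q'_{z,j}$. This follows from \eqref{eq:upper}.

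(b) If $z\in Z_j$, $z'\in Z_{j-1}$ and $d(z,z')\le r_{j-1}$, then $Q_{z,j}\subset Q'_{z',j-1}$. Indeed on $Q_{z,j}$ one has $|x-\Phi(z')|\le\frac54r_{j-1}$, and \eqref{eq:pi} gives $|\pi_{z'}|\le(\frac14+C_0+\frac14C_0)r_{j-1}^{3/2}$.

(c) If $Q_{z,j}$ meets $Q_{z',l}$ with $l\in\{j-1,j\}$, then $d=d(z,z')\le Cr_j$. Indeed $|\Phi(z)-\Phi(z')|\le Cr_j$. Evaluating \eqref{eq:pi} at a common point and using \eqref{eq:upper} and \eqref{eq:lower} gives $d^{3/2}\le C(r_j^{3/2}+d^{1/2}r_j)$. In particular $|a(z)-a(z')|\le Cr_j^{1/2}$, and by doubling the boxes of one level have bounded overlap.

Fix a smooth $0\le\chi\le1$ such that $\chi_{z,j}=\chi\circ T_{z,j}$ equals $1$ on $Q'_{z,j}$ and is supported in $Q_{z,j}$. Order each $Z_j$ and put $\varphi_{z,j}=\chi_{z,j}\prod_{z'<z}(1-\chi_{z',j})$. Then $\sum_z\varphi_{z,j}\le1$, with equality on $\bigcup_zQ'_{z,j}$. Let $0\le\omega\le1$ be smooth, equal to $1$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$. Define
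\[
I_j=\sum_{z\in Z_j}\ \sum_{z'\in Z_{j-1}}\varphi_{z,j}\,\varphi_{z',j-1}\,\big(a(z)-a(z')\big),\qquad
A_0(r,x,y)=\sum_{j\ge1}\omega(r/r_j)\,I_j(x,y).
\]
By (c), $|I_j|\le Cr_j^{1/2}$. So $A_0$ is smooth and bounded. It vanishes for $r\ge1$, and by (b) it vanishes outside $Q_{z_0,0}=\{|x|,|y|\le4C_0\}$.

I claim that
\begin{equation}\label{eq:claim}
|A_0(r,x,y)-a(z)|\le Cr_j^{1/2}\qquad\text{if }j\ge1,\ (x,y)\in Q_{z,j},\ r\le r_j .
\end{equation}
By (b), for each $l<j$ the functions $\varphi_{z',l}$ add up to $1$ at $(x,y)$. Also $\omega(r/r_l)=1$. Since $a(z_0)=0$, the terms with $l<j$ telescope to $\sum_{z'}\varphi_{z',j-1}a(z')$. By (c), this is within $Cr_j^{1/2}$ of $a(z)$. The terms with $l\ge j$ add up to at most $Cr_j^{1/2}$, which proves the claim. For $r\le r_1$, \eqref{eq:interp} follows from \eqref{eq:claim}, (a) and \eqref{eq:upper}. For $r>r_1$ it follows from the boundedness of $a$ and $A_0$.

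It remains to bound the derivatives at a point $P=(r,x,y)$. The $j$-th term of $A_0$ vanishes near $P$, unless $r\le r_j$ and $(x,y)$ lies in a box of level $j$. In that case it involves boundedly many functions $\chi_{z,l}$ with $l\in\{j-1,j\}$ and $(x,y)\in Q_{z,l}$. For each of them $|A_0(P)-a(z)|\le Cr_j^{1/2}$, by \eqref{eq:claim} and (c). The linear part of $T_{z,l}\circ\Theta_P$ is
\[
(\xi,\eta)\mapsto\Big(\frac{r}{r_l}\,\xi,\ \frac{r(A_0(P)-a(z))\xi+r^{3/2}\eta}{r_l^{3/2}}\Big),
\]
so its norm is at most $Cr/r_j$. The first two derivatives of $\rho\mapsto\omega(r\rho/r_j)$ obey the same bound. Hence the $j$-th term contributes at most $Cr^{-1/2}r_j^{1/2}(r/r_j)=C(r/r_j)^{1/2}$ to the first two derivatives of the rescaled connection at $P$. The sum over $r_j\ge r$ is bounded by $C$.
\end{proof}

\section{Proof of the CD Condition and of the Embedding}\label{sec:cd}

From now on $\kappa$ and $N$ are those of Proposition \ref{prop:ricci}. For $0<t\le1$ and $b\ge5$, put $\psi=r^3+|x|^2+|y|^2$ and
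\[
\Omega=\{r\ge t,\ |x|\le b,\ |y|\le b,\ \psi\le5b^2\}.
\]
Let $\di_t$ be the length distance of $F$ on $\{r\ge t\}$.

\begin{theorem}\label{thm:cd}
Let $A$ be a $\delta_0$-connection that vanishes unless $|x|,|y|\le b/2$. Then $(\Omega,\di_t,\m)$ is a compact $\CD(b^{-2},N)$ space.
\end{theorem}

\begin{proof}
Let $\phi(r)\ge1$ be smooth and non-increasing, with $\phi=1$ for $r\ge t/2$ and $\int_0^1\phi=\infty$. The metric $\phi F$ is complete. Indeed, a curve of finite length stays in a slab $r_-\le r\le r_+$ with $r_->0$, where $\phi F$ is comparable to the Euclidean metric. I show that every geodesic of $\phi F$ with endpoints in $\Omega$ stays in $\Omega$.

At a time when $\dot r=0$ one has $p_0=0$, and $\ddot r$ is a positive multiple of $-\partial_r(F^*/\phi)$. This is negative by Lemma \ref{lem:convex}. So $r$ has no interior minimum, and the geodesic stays in $\{r\ge t\}$, where $\phi F=F$.

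On the open region where $A$ vanishes identically, $p_x$ and $p_y$ are constant along a unit speed geodesic. So are $h=|p_x|^2$, $\mu$ and $|p|=(1+h)/2$. Moreover
\[
\dot x=(\mu r^2+|p|^{-1})p_x,\qquad \dot y=\mu rp_y,\qquad \ddot r=-\mu^2\big(rh+\tfrac12|p_y|^2\big).
\]
In particular $x$ and $y$ move monotonically along straight lines there. So the geodesic cannot leave $\{|x|\le b\}$ or $\{|y|\le b\}$ and come back.

Suppose now that $\psi>5b^2$ at some point of the geodesic. There $r^3>3b^2$, so $r>3$ and the formulas above apply. They give $\ddot x=2\mu r\dot rp_x$ and $\ddot y=\mu\dot rp_y$, and therefore
\begin{align*}
\ddot\psi&\ge6r\dot r^2+\mu^2r^4h+\tfrac12\mu^2r^2|p_y|^2-4b\mu r|p_x||\dot r|-2b\mu|p_y||\dot r|\\
&\ge\big(6r-12b^2r^{-2}\big)\dot r^2+\tfrac12\mu^2r^4h+\tfrac14\mu^2r^2|p_y|^2>0 .
\end{align*}
Thus $\psi$ has no interior maximum above $5b^2$, and the geodesic stays in $\Omega$.

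It follows that $\di_t$ agrees on $\Omega$ with the distance of $\phi F$. The set $\Omega$ is a compact convex body in the Euclidean sense, and $r\le b$ on it. By Proposition \ref{prop:ricci}, $\Ric_N\ge b^{-2}F^2$ over $\Omega$, and Theorem \ref{thm:ohta} applies.
\end{proof}

\begin{theorem}\label{thm:finite}
For all $n$ and $\Lambda$ there are $K>0$ and $N,D<\infty$ such that every finite $(n,\Lambda)$-regular space of diameter at most $1$ has a $D$-bi-Lipschitz embedding in a compact $\CD(K,N)$ space.
\end{theorem}

\begin{proof}
Take $Y$, $a$ and $A_0$ from Section \ref{sec:conn}. For $L\ge1$ put $A(r,x,y)=L^{-1}A_0(r,x/L,y)$. The rescaled connections of $A$ are obtained from those of $A_0$ by replacing $\xi$ with $\xi/L$ and dividing by $L$. So $A$ is a $\delta_0$-connection for a suitable $L=L(n,\Lambda)$. Theorem \ref{thm:cd} applies with $b=8C_0L$ and any $t$. Define
\[
\iota:Z\to\Omega,\qquad \iota(z)=(t,L\Phi(z),Y(z)),
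\]
with $t$ smaller than all non-zero distances in $Z$. The constants below depend on $n$ and $\Lambda$, but not on $t$.

In the region $r\le1$, the speed $F(\dot\gamma)$ of a curve is comparable to $|\dot r|+|\dot x|+r^{-1/2}|\dot y-A\dot x|$. The bound on the first derivatives of $\hat A_P$ therefore gives
\begin{equation}\label{eq:var}
|(A\circ\gamma)'|\le Cr^{-1/2}F(\dot\gamma),\qquad |A(r,x,y)-A(\rho,x,y)|\le C\rho^{1/2}\quad\text{for }r\le\rho\le1 .
\end{equation}
Let $z\ne z'$ and $d=d(z,z')$.

\emph{Upper bound.} From $\iota(z)$, move up to height $d$. At that height let $x$ run along the segment from $L\Phi(z)$ to $L\Phi(z')$, with $\dot y=A\dot x$. This part has length at most $Ld$. By \eqref{eq:interp} and \eqref{eq:var}, $|A-a(z)/L|\le Cd^{1/2}$ along it. By \eqref{eq:upper}, the final value of $y$ is then within $Cd^{3/2}$ of $Y(z')$. Correcting $y$ at height $d$ costs length at most $Cd$, after which one descends to $\iota(z')$. Hence $\di_t(\iota(z),\iota(z'))\le Cd$.

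\emph{Lower bound.} Let $\gamma=(r,x,y)$ be a unit speed curve of length $\ell$ from $\iota(z)$ to $\iota(z')$, and put $\rho=t+2\ell$. I claim that $d\le C\rho$. This is clear if $\rho\ge1$, so assume $\rho<1$. Then $r\le\rho$ along $\gamma$.

Consider the curve $\bar\gamma=(\rho,x,y)$. By the second estimate in \eqref{eq:var}, $|\dot y-A(\bar\gamma)\dot x|\le C\rho^{1/2}$, and so $F(\dot{\bar\gamma})\le C$. By the first estimate and \eqref{eq:interp}, $|A(\bar\gamma)-a(z)/L|\le C\rho^{1/2}$ along the whole curve. Hence $|\dot y-a(z)\dot x/L|\le C\rho^{1/2}$. Integration gives
\[
|R_{Y,a}(z,z')|\le C\rho^{3/2},\qquad |\Phi(z')-\Phi(z)|\le C\rho ,
\]
and the claim follows from \eqref{eq:lower}.

So $d\le C\big(t+\di_t(\iota(z),\iota(z'))\big)$. Choose $t$ so small that $Ct$ is at most half of every non-zero distance in $Z$. Then $\di_t(\iota(z),\iota(z'))\ge d/(2C)$.
\end{proof}

\section{Conclusions}

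Since the constants in Theorem \ref{thm:finite} do not depend on the number of points, the main result follows by stability.

\begin{theorem}\label{thm:main}
For all $n$ and $\Lambda$ there are $N,D<\infty$ such that every $(n,\Lambda)$-regular metric space $Z$ has a $D$-bi-Lipschitz embedding in a $\CD(0,N)$ space. If $Z$ is bounded, the target can be chosen compact and $\CD(K,N)$ for some $K>0$. In particular this holds for all the spaces in Proposition \ref{prop:examples} and their subsets.
\end{theorem}

\begin{proof}
Doubling spaces are separable. Choose finite sets $Z^1\subset Z^2\subset\dots$ with dense union, and a point $z_0\in Z^1$. These sets are $(n,\Lambda^2)$-regular. By Theorem \ref{thm:finite} and scaling, there are $D$-bi-Lipschitz maps $\iota_i:Z^i\to X_i$ into $\CD(0,N)$ spaces. If $Z$ is bounded, one scaling works for all $i$, and the spaces $X_i$ are $\CD(K,N)$ with a common $K>0$.

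Take $\iota_i(z_0)$ as base points, normalize the measures, and let $X$ be a limit given by Theorem \ref{thm:stab}. For fixed $z\in\bigcup_iZ^i$, the points $\iota_i(z)$ stay at bounded distance from the base points. As $X$ is proper, a diagonal argument gives a $D$-bi-Lipschitz limit map on $\bigcup_iZ^i$. It extends to $Z$ because $X$ is complete.
\end{proof}

All sub-Finsler distances on a Carnot group are bi-Lipschitz equivalent. So every group excluded in \cite{MR} embeds in a $\CD(0,N)$ space. The next statement shows that this cannot happen under a Riemannian curvature bound. Its proof is a standard blow-up argument. Recall that RCD spaces are the CD spaces with quadratic Cheeger energy.

\begin{prop}\label{prop:rcd}
No non-empty open subset $U$ of a non-abelian Carnot group $G$ embeds in an $\RCD(K,N)$ space with $N<\infty$.
\end{prop}

\begin{proof}
Let $f:U\to X$ be such an embedding, and let $e$ range over a basis of the first layer. Lipschitz curves have a metric derivative almost everywhere. By Fubini's theorem, the limits
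\[
m_e(g)=\lim_{s\to0}\frac{\di(f(g\exp se),f(g))}{|s|}
\]
exist for almost every $g\in U$. By the theorems of Egorov and Lusin, there is a compact set $E$ of positive measure on which they are uniform and continuous. Let $g_0$ be a density point of $E$, and let $\delta_\varepsilon$ be the dilations of $G$. Along a sequence $\varepsilon\to0$, the maps $g\mapsto f(g_0\delta_\varepsilon g)$ into $(X,\di/\varepsilon,f(g_0))$ converge to an embedding $f_\infty:G\to X_\infty$. The space $X_\infty$ is $\RCD(0,N)$ by \cite{GMS}.

Every $g\in G$ is a limit of points $g_\varepsilon$ with $g_0\delta_\varepsilon g_\varepsilon\in E$. Therefore
\[
\di\big(f_\infty(g\exp se),f_\infty(g)\big)=m_e(g_0)|s|\qquad\text{for all }g\in G,\ s\in\R ,
\]
that is, each curve $s\mapsto f_\infty(g\exp se)$ is a line. By repeated use of Gigli's splitting theorem \cite{Gig}, $X_\infty$ is isometric to $\R^m\times X'$, where $X'$ contains no line. The $X'$-component of every line is then constant. Since the elements $\exp se$ generate $G$, the image of $f_\infty$ lies in one copy of $\R^m$. This contradicts the theorem of Pansu and Semmes \cite{Pansu,Semmes} that $G$ embeds in no Euclidean space.
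\end{proof}

\begin{corollary}
There are $N<\infty$ and a compact $\CD(N-1,N)$ space $X$ such that:
\begin{enumerate}
\item $X$ embeds in no Banach space with the Radon--Nikod\'ym property,
\item $X$ embeds in no $\RCD(K',N')$ space with $N'<\infty$,
\item for arbitrarily large $m$, there is an $m$-point subset of $X$ whose embeddings in $L^1$ all have distortion at least $c\sqrt{\log m}$, where $c>0$ is fixed; in particular $X$ does not embed in $L^1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the unit ball of the five dimensional Heisenberg group, and rescale the target so that $K=N-1$. No open subset of this group embeds in a space with the Radon--Nikod\'ym property \cite{CK09,LN}, which gives 1. Statement 2 is Proposition \ref{prop:rcd}. After dilation, the word metric balls of the integer Heisenberg group embed in the unit ball with uniform distortion. Naor and Young \cite{NY} proved that such a ball with $m$ points has $L^1$ distortion of order $\sqrt{\log m}$, which gives 3.
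\end{proof}

The order in statement 3 cannot be increased. Every $m$-point subset of a fixed doubling space embeds in Hilbert space, and hence in $L^1$, with distortion $O(\sqrt{\log m})$ \cite{GKL}. Note finally that Theorem \ref{thm:main} gives no lower bound on the measure of the image of $Z$. It shows that the CD condition allows sub-Riemannian and Laakso type subsets, but it leaves open whether CD spaces are rectifiable up to negligible sets.

\end{document}
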